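\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ap}{\mathcal{A}_{p}}
\newcommand{\capa}{\mathrm{Cap}_{q,N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Quasi-sure Existence and Large Deviations for Gaussian Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boedihardjo, Geng and Qian proved that a Gaussian process with long-time memory lifts quasi-surely to a geometric rough path, and that the lifting satisfies a large deviation principle (LDP) for every $(q,N)$-capacity. We give a short proof of both theorems. Since the fourth difference of a cubic polynomial vanishes, the capacity that the dyadic approximation error is large is bounded by a power of the corresponding probability. Both theorems then follow from the almost sure convergence of the approximations, with no rate of convergence and no rough path estimates.
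\end{abstract}

\section{Introduction}

In Lyons' theory of rough paths \cite{Lyons}, the solution of a differential equation is a continuous function of the driving path together with its first few iterated integrals. To apply the theory to a stochastic process, one has to construct these integrals. Coutin and Qian \cite{CQ} did so for Gaussian processes with long-time memory, among them fractional Brownian motion with Hurst parameter greater than $1/4$, by showing that the iterated integrals of the dyadic interpolations converge almost surely. LDPs for the resulting laws were obtained by Ledoux, Qian and Zhang \cite{LQZ} for Brownian motion, by Millet and Sanz-Sol\'e \cite{MS} for fractional Brownian motion, and by Friz and Victoir \cite{FV} for the whole class.

We need very little rough path notation; see \cite{LQ} for background. Fix $p\in(2,4)$ and let $\Delta=\{(s,t):0\leqslant s\leqslant t\leqslant1\}$. Let $E$ be the Banach space of families $z=(z^{1},\dots,z^{[p]})$ of continuous maps $z^{i}:\Delta\to(\mathbb{R}^{d})^{\otimes i}$ for which
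\[
\|z\|=\max_{1\leqslant i\leqslant[p]}\sup_{D}\Big(\sum_{l}|z^{i}_{t_{l-1},t_{l}}|^{p/i}\Big)^{i/p}<\infty,
\]
where $D=\{t_{l}\}$ runs over the finite partitions of $[0,1]$. The \emph{lifting} of a continuous path $w$ of bounded variation is the element of $E$ with components
\[
w^{i}_{s,t}=\int_{s<t_{1}<\cdots<t_{i}<t}dw_{t_{1}}\otimes\cdots\otimes dw_{t_{i}}.
\]
(We omit the constant component of degree zero.) The space $G\Omega_{p}(\mathbb{R}^{d})$ of \emph{geometric $p$-rough paths} is the closure in $E$ of the set of liftings, with the $p$-variation metric $d_{p}(z,z')=\|z-z'\|$. Dilations are given by $\delta_{c}z=(cz^{1},\dots,c^{[p]}z^{[p]})$.

Quasi-sure analysis \cite{Malliavin} measures exceptional sets by Sobolev capacities, which can be positive on null sets. LDPs for capacities go back to Yoshida \cite{Yoshida} and were developed by Gao and Ren \cite{GR}. The Brownian rough path was constructed quasi-surely by Inahama \cite{Inahama} and by several other authors, listed in \cite{BGQ}. Boedihardjo, Geng and Qian \cite{BGQ} then established quasi-sure existence and the LDP for capacities in the setting of Coutin and Qian. Their proof runs through the almost sure construction again at the level of capacities. It dominates $d_{p}$ by dyadic sums and estimates Sobolev norms of high powers of each term, keeping track of how the constants depend on the power. It then combines a finite dimensional LDP, two transformation theorems for LDPs, and a convergence theorem for Cameron--Martin paths. Li and Qian \cite{LiQ} later adapted this scheme to a related problem.

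The aim of this article is to prove the two main theorems of \cite{BGQ}, in full, without these steps. The only result about rough paths that we quote is the almost sure convergence theorem of Coutin and Qian. In \cite{BGQ} the quantitative estimates behind that theorem are imported from \cite{LQ}; here its qualitative conclusion is enough. We quote no LDP, not even Schilder's theorem.

The argument starts from an elementary observation. If a cubic polynomial is large at $w$, then for \emph{every} $x$ it is large at one of the points $w+x,\dots,w+4x$. Averaging this statement over a Gaussian $x$ produces a smooth function which is at least $1$ wherever the polynomial is large, that is, a test function for the capacity. In Section 2 this gives quasi-sure existence. In Section 3 the same average, with a large multiple of $x$, gives the two approximation properties needed for the LDP.

Several ingredients are borrowed. Gaussian averaging, in the form of Mehler's formula, is a classical source of test functions for capacities. It has been applied to seminorms and to tightness; see Sugita \cite{Sugita}, Feyel and de La Pradelle \cite{FLP}, and Bogachev and R\"ockner \cite{BR}. Adding an independent copy is a standard device for Gaussian polynomials, used for instance by Poly and Zheng \cite{PZ} to study almost sure convergence. Deriving large deviations of Gaussian polynomials from concentration of measure is an idea of Borell and Ledoux; see \cite{Ledoux}. The reduction of the LDP to dyadic interpolations follows \cite{LQZ,MS,FV,BGQ}. In particular, Friz and Victoir \cite{FV} already observed, using hypercontractivity, that for probabilities no rate of convergence is needed, although they treat Cameron--Martin paths by separate variation estimates. Our contribution is to combine averaging with finite differences, in Proposition \ref{comparison} and Lemma \ref{approx}.

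\section{Quasi-sure Convergence of the Dyadic Liftings}

\begin{defn}
A centered continuous Gaussian process $B$ in $\mathbb{R}^{d}$, with $B_{0}=0$ and independent components, has \emph{$H$-long-time memory} if, for some constant $C$, we have $\EE|B_{t}-B_{s}|^{2}\leqslant C|t-s|^{2H}$ for all $s,t$, and
\[
\big|\EE[(B^{i}_{t}-B^{i}_{s})(B^{i}_{t+\tau}-B^{i}_{s+\tau})]\big|\leqslant C\tau^{2H-2}(t-s)^{2}
\]
whenever $1\leqslant i\leqslant d$ and $0<t-s\leqslant\tau$.
\end{defn}

Throughout, $H\in(1/4,1/2]$ and $p\in(2,4)$ satisfy $Hp>1$. We let $\PP$ be the law of such a process on the space $W$ of continuous paths $w:[0,1]\to\mathbb{R}^{d}$ with $w_{0}=0$, equipped with the uniform norm. Let $w^{(m)}$ be the piecewise linear interpolation of $w$ at the times $k2^{-m}$, and let $X_{m}(w)\in E$ be the lifting of $w^{(m)}$. Put
\[
\Ap=\{w:\ (X_{m}(w))_{m\geqslant1}\text{ is Cauchy in }E\},\qquad F(w)=\lim_{m\to\infty}X_{m}(w)\quad(w\in\Ap).
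\]

\begin{thm}[Coutin and Qian \cite{CQ}; see also {\cite[Chapter 4]{LQ}}]\label{CQthm}
$\PP(\Ap)=1$.
\end{thm}

We recall the Gaussian notions that we use; see \cite{Bogachev,Malliavin}. The Cameron--Martin space $\HH$ consists of the paths $h_{t}=\EE[\hat{h}w_{t}]$, where $\hat{h}$ belongs to the closed span of the coordinates in $L^{2}(\PP)$, and $|h|_{\HH}=\|\hat{h}\|_{L^{2}}$. Its balls $K_{r}=\{|h|_{\HH}\leqslant r\}$ are compact in $W$. For bounded Borel $f$, the Cameron--Martin formula reads
\begin{equation}\label{CM}
\int f(x+h)\,\PP(dx)=\int f(x)\,e^{\hat{h}(x)-|h|_{\HH}^{2}/2}\,\PP(dx).
\end{equation}
We write $\PP_{x}$ for probability with respect to an auxiliary path $x$ of law $\PP$. If $w$ and $x$ are independent, then $aw+bx$ has the law of $\sqrt{a^{2}+b^{2}}\,w$.

Let $\mathcal{S}$ be the space of Schwartz functions of finitely many elements of $W^{*}$, and let $D$ denote differentiation along $\HH$. For $q>1$ and $N\in\mathbb{N}$, the Sobolev space $\mathbb{D}^{q}_{N}$ is the completion of $\mathcal{S}$ under
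\[
\|u\|_{q,N}=\Big(\sum_{k=0}^{N}\EE\|D^{k}u\|^{q}_{\HH^{\otimes k}}\Big)^{1/q}.
\]
The \emph{capacity} of an open set $O\subset W$ is
\[
\capa(O)=\inf\{\|u\|_{q,N}:\ u\in\mathbb{D}^{q}_{N},\ u\geqslant\mathbf{1}_{O}\ \PP\text{-a.s.}\},
\]
and the capacity of an arbitrary set is the infimum over its open supersets. It is monotone, countably subadditive and at most $1$, and
\begin{equation}\label{trivial}
\capa(A)\geqslant\PP(A)^{1/q}\qquad\text{for Borel }A.
\end{equation}
A set is \emph{slim} if its capacity is zero for all $q$ and $N$.

The main result of this section is the first theorem of \cite{BGQ}.

\begin{thm}\label{existence}
The set $\Ap^{c}$ is slim. Thus the dyadic liftings converge quasi-surely in $G\Omega_{p}(\mathbb{R}^{d})$.
\end{thm}

We shall work with the error
\[
R_{m}(w)=\sup_{l\geqslant m}\|X_{l}(w)-X_{m}(w)\|\in[0,\infty].
\]
A path $w$ belongs to $\Ap$ if and only if $\inf_{m}R_{m}(w)=0$. In that case $R_{m}(w)\to0$ and $\|F(w)-X_{m}(w)\|\leqslant R_{m}(w)$. Hence Theorem \ref{CQthm} gives
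\begin{equation}\label{inprob}
\lim_{m\to\infty}\PP\{R_{m}>\lambda\}=0\qquad\text{for every }\lambda>0.
\end{equation}

The $i$-th component of $X_{m}(w)$ is a homogeneous polynomial of degree $i\leqslant3$ in the finitely many coordinates of $w$ at the times $k2^{-m}$, with coefficients in $E$. So $X_{m}$ is continuous, $R_{m}$ is lower semi-continuous, and
\begin{equation}\label{scaling}
R_{m}(cw)\leqslant(1\vee c)^{3}R_{m}(w)\qquad(c\geqslant0).
\end{equation}
Moreover, a polynomial $Q$ of degree at most three satisfies
\[
Q(0)=4Q(1)-6Q(2)+4Q(3)-Q(4).
\]
Applying this to $Q(s)=(X_{l}-X_{m})(w+sx)$ and taking the supremum over $l$, we obtain
\begin{equation}\label{difference}
R_{m}(w)\leqslant15\max_{1\leqslant j\leqslant4}R_{m}(w+jx)\qquad\text{for all }w,x\in W.
\end{equation}

To average (\ref{difference}) over $x$, we use the following form of the standard smoothing property of Gaussian convolution.

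\begin{lem}\label{smoothing}
Let $U\subset W$ be Borel, let $\sigma>0$, and put $u(w)=\PP_{x}\{w+\sigma x\in U\}$. Then

(1) $|u(w+h)-u(w)|\leqslant|h|_{\HH}/\sigma$ for all $w\in W$ and $h\in\HH$;

(2) $u^{2}\in\mathbb{D}^{q}_{N}$ and $\|u^{2}\|_{q,N}\leqslant C_{q,N,\sigma}(\EE u)^{1/q}$.
\end{lem}

\begin{proof}
For bounded Borel $f$, set $Sf(w)=\int f(w+\sigma x)\,\PP(dx)$. By (\ref{CM}),
\[
Sf(w+h)=\int f(w+\sigma x)\,e^{\hat{h}(x)/\sigma-|h|_{\HH}^{2}/(2\sigma^{2})}\,\PP(dx).
\]
Fix an orthonormal basis $(e_{i})$ of $\HH$. The exponential is the generating function of the Hermite polynomials $\mathsf{H}_{\alpha}$ in the variables $\hat{e}_{i}$, which are orthogonal with $\EE\mathsf{H}_{\alpha}^{2}=\alpha!$. Thus $Sf$ is smooth along $\HH$, with
\[
\partial^{\alpha}Sf(w)=\sigma^{-|\alpha|}\int f(w+\sigma x)\mathsf{H}_{\alpha}(x)\,\PP(dx).
\]
By Bessel's inequality, at every point $w$,
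\begin{equation}\label{bessel}
\|D^{k}Sf\|^{2}_{\HH^{\otimes k}}=\sum_{|\alpha|=k}\frac{k!}{\alpha!}|\partial^{\alpha}Sf|^{2}\leqslant k!\,\sigma^{-2k}S(f^{2}).
\end{equation}
With $f=\mathbf{1}_{U}$ this says $\|D^{k}u\|\leqslant\sqrt{k!}\,\sigma^{-k}\sqrt{u}$, and the case $k=1$ gives (1). Leibniz' rule gives $\|D^{k}(u^{2})\|\leqslant C_{k,\sigma}u$. Since $u^{q}\leqslant u$, the bound in (2) follows.

To see that $u^{2}\in\mathbb{D}^{q}_{N}$, take uniformly bounded $f_{n}\in\mathcal{S}$ converging to $\mathbf{1}_{U}$ in $L^{2}$ of the law of $\sqrt{1+\sigma^{2}}\,w$. Then $Sf_{n}\in\mathcal{S}$. By (\ref{bessel}) for $f_{n}-\mathbf{1}_{U}$, each $D^{k}Sf_{n}$ converges to $D^{k}u$ boundedly and in $L^{2}(\PP)$. Hence $(Sf_{n})^{2}\to u^{2}$ in the norm $\|\cdot\|_{q,N}$.
\end{proof}

We can now reverse (\ref{trivial}) for the tails of $R_{m}$, at the cost of changing the level.

\begin{prop}\label{comparison}
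There is a constant $C_{q,N}$ such that, for all $m\geqslant1$ and $\eps,\lambda>0$,
\[
\capa\{w:R_{m}(\eps w)>\lambda\}\leqslant C_{q,N}\,\PP\{w:R_{m}(\eps w)>\lambda/2000\}^{1/q}.
\]
\end{prop}

\begin{proof}
For $1\leqslant j\leqslant4$, put
\[
u_{j}(w)=\PP_{x}\{R_{m}(\eps(w+jx))>\lambda/15\}.
\]
If $R_{m}(\eps w)>\lambda$, then by (\ref{difference}) every $x$ belongs to one of these four events. So $\sum_{j}u_{j}\geqslant1$, and hence $4\sum_{j}u_{j}^{2}\geqslant1$, on the open set $\{w:R_{m}(\eps w)>\lambda\}$. By Lemma \ref{smoothing} (2), the capacity of this set is at most a constant times $\sum_{j}(\EE u_{j})^{1/q}$. Finally, by (\ref{scaling}) and since $15\cdot17^{3/2}<2000$,
\[
\EE u_{j}=\PP\{R_{m}(\sqrt{1+j^{2}}\,\eps w)>\lambda/15\}\leqslant\PP\{R_{m}(\eps w)>\lambda/2000\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
The set $\Ap^{c}$ is the union over $n\geqslant1$ of the sets $\{\inf_{m}R_{m}>1/n\}$. The $n$-th set is contained in $\{R_{m}>1/n\}$ for every $m$, so it has capacity zero by Proposition \ref{comparison} and (\ref{inprob}).
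\end{proof}

\section{The Large Deviation Principle for Capacities}

We use the definition of \cite{Yoshida,GR,BGQ}.

\begin{defn}
A family $\{T^{\eps}\}$ of quasi-surely defined maps from $W$ to a Polish space $Y$ satisfies the \emph{$\capa$-LDP with good rate function} $I:Y\to[0,\infty]$ if the sets $\{I\leqslant a\}$, $a<\infty$, are compact and
\begin{align}
\limsup_{\eps\to0}\eps^{2}\log\capa\{T^{\eps}\in\Gamma\}&\leqslant-\frac{1}{q}\inf_{\Gamma}I\qquad\text{for closed }\Gamma\subset Y,\label{upper}\\
\liminf_{\eps\to0}\eps^{2}\log\capa\{T^{\eps}\in G\}&\geqslant-\frac{1}{q}\inf_{G}I\qquad\text{for open }G\subset Y.\label{lower}
\end{align}
\end{defn}

The set $\Ap$ is invariant under scalar multiplication. For $w\in\Ap$ we put
\[
T^{\eps}(w)=\delta_{\eps}F(w)=F(\eps w),
\]
which by Theorem \ref{existence} defines $T^{\eps}$ quasi-surely. For $z\in G\Omega_{p}(\mathbb{R}^{d})$, let
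\[
I(z)=\inf\{\tfrac{1}{2}|h|_{\HH}^{2}:\ h\in\HH\cap\Ap,\ F(h)=z\},\qquad\inf\emptyset=\infty.
\]
The main result of this section is the second theorem of \cite{BGQ}.

\begin{thm}\label{LDP}
We have $\HH\subset\Ap$. For all $q>1$ and $N\in\mathbb{N}$, the family $\{T^{\eps}\}$ satisfies the $\capa$-LDP in $G\Omega_{p}(\mathbb{R}^{d})$ with good rate function $I$.
\end{thm}

The proof uses the Gaussian concentration inequality \cite[Section 4.5]{Bogachev}: if $f$ is Borel and $|f(w+h)-f(w)|\leqslant L|h|_{\HH}$ for all $w\in W$ and $h\in\HH$, then
\begin{equation}\label{concentration}
\PP\{|f-\EE f|>a\}\leqslant2e^{-a^{2}/(2L^{2})}\qquad(a>0).
\end{equation}
The next lemma controls the error both on Cameron--Martin balls and at the scale of large deviations. The point is that a large multiple of $x$ in (\ref{difference}) makes the average vary slowly along $\HH$, while (\ref{inprob}) still makes its mean small.

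\begin{lem}\label{approx}
Let $r,\lambda>0$. For all sufficiently large $m$,

(1) $R_{m}(h)\leqslant\lambda$ for every $h\in K_{r}$;

(2) $\capa\{w:R_{m}(\eps w)>\lambda\}\leqslant2C_{q,N}\,e^{-r^{2}/(2q\eps^{2})}$ for every $\eps\in(0,1]$.
\end{lem}

\begin{proof}
Put
\[
v(w)=\sum_{j=1}^{4}\PP_{x}\{R_{m}(w+8jrx)>\lambda/15\}.
\]
By (\ref{difference}), $v\geqslant1$ on $\{R_{m}>\lambda\}$. By Lemma \ref{smoothing} (1),
\[
|v(w+h)-v(w)|\leqslant\frac{|h|_{\HH}}{2r}.
\]
For $0\leqslant\eps\leqslant1$, the path $\eps w+8jrx$ has the law of $cw$ with $0<c\leqslant1+32r$. So (\ref{scaling}) and (\ref{inprob}) show that, for all large $m$,
\[
\sup_{0\leqslant\eps\leqslant1}\EE[v(\eps w)]\leqslant4\,\PP\{(1+32r)^{3}R_{m}>\lambda/15\}<\tfrac{1}{2}.
\]
Taking $\eps=0$ gives $v(0)<1/2$. Hence $v<1$ on $K_{r}$, which proves (1). For $\eps>0$, apply (\ref{concentration}) to $w\mapsto v(\eps w)$, with $L=\eps/(2r)$ and $a=1/2$:
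\[
\PP\{R_{m}(\eps w)>\lambda\}\leqslant\PP\{v(\eps w)\geqslant1\}\leqslant2e^{-r^{2}/(2\eps^{2})}.
\]
This bound with $\lambda/2000$ in place of $\lambda$, together with Proposition \ref{comparison}, proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{LDP}]
\emph{Rate function.} By Lemma \ref{approx} (1), $\HH\subset\Ap$ and the continuous maps $X_{m}$ converge to $F$ uniformly on each compact set $K_{r}$. Thus $F(K_{r})$ is compact. Since $F(h)^{1}_{0,t}=h_{t}$, the map $F$ is injective. Therefore $I(F(h))=|h|_{\HH}^{2}/2$ for $h\in\HH$, and $\{I\leqslant r^{2}/2\}=F(K_{r})$. So $I$ is a good rate function.

\medskip
\emph{Upper bound.} Let $\Gamma$ be closed. We may assume $\inf_{\Gamma}I>0$. Take $r>0$ with $r^{2}/2<\inf_{\Gamma}I$. The compact set $F(K_{r})$ does not meet $\Gamma$, so its distance from $\Gamma$ exceeds $2\lambda$ for some $\lambda>0$. Fix $m$ as in Lemma \ref{approx}.

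The coordinates of $w$ at the times $k2^{-m}$ span a finite dimensional subspace of $L^{2}(\PP)$. Choose linear combinations $\varphi_{1},\dots,\varphi_{n}\in W^{*}$ of these coordinates which form an orthonormal basis of it, and put
\[
e_{i}(t)=\EE[\varphi_{i}w_{t}],\qquad\pi w=\sum_{i=1}^{n}\varphi_{i}(w)e_{i}\in\HH.
\]
Then $|\pi w|_{\HH}^{2}=\sum_{i}\varphi_{i}(w)^{2}$, and $(\pi w)_{t}=w_{t}$ almost surely for $t=k2^{-m}$. The set $O=\{w:(\pi w)^{(m)}\neq w^{(m)}\}$ is therefore open and null, so it has capacity zero.

Suppose that $w\in\Ap\setminus O$, that $h:=\eps\pi w$ lies in $K_{r}$, and that $R_{m}(\eps w)\leqslant\lambda$. Then $X_{m}(\eps w)=X_{m}(h)$, so
\[
\|F(\eps w)-F(h)\|\leqslant R_{m}(\eps w)+R_{m}(h)\leqslant2\lambda,
\]
and $T^{\eps}(w)\notin\Gamma$. It follows that
\[
\capa\{T^{\eps}\in\Gamma\}\leqslant\capa\{|\pi w|_{\HH}>r/\eps\}+\capa\{R_{m}(\eps w)>\lambda\}.
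\]
Let $0<\theta<1/(2q)$ and $g=\exp(\theta\sum_{i}\varphi_{i}^{2})$. The $\varphi_{i}$ are independent standard Gaussians, and each partial derivative of $g$ is a polynomial times $g$, so $g\in\mathbb{D}^{q}_{N}$. The function $e^{-\theta r^{2}/\eps^{2}}g$ is at least $1$ on the open set $\{|\pi w|_{\HH}>r/\eps\}$. With Lemma \ref{approx} (2), this yields
\[
\capa\{T^{\eps}\in\Gamma\}\leqslant\|g\|_{q,N}\,e^{-\theta r^{2}/\eps^{2}}+2C_{q,N}\,e^{-r^{2}/(2q\eps^{2})}\qquad(0<\eps\leqslant1).
\]
So the left side of (\ref{upper}) is at most $-\theta r^{2}$. Letting $\theta\uparrow1/(2q)$ and $r^{2}/2\uparrow\inf_{\Gamma}I$ proves (\ref{upper}).

\medskip
\emph{Lower bound.} Let $G$ be open, and let $h\in\HH$ satisfy $F(h)\in G$. Choose $\lambda>0$ such that $G$ contains the open $d_{p}$-ball of radius $3\lambda$ about $F(h)$. Take $r>|h|_{\HH}$ and fix $m$ as in Lemma \ref{approx}. By continuity, there is an open ball $V\subset W$ centered at $0$ such that $\|X_{m}-X_{m}(h)\|<\lambda$ on $h+V$.

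If $w\in\Ap$, $\eps w\in h+V$ and $R_{m}(\eps w)\leqslant\lambda$, then $\|F(\eps w)-F(h)\|<3\lambda$, so $T^{\eps}(w)\in G$. By subadditivity, (\ref{trivial}) and Lemma \ref{approx} (2),
\[
\capa\{T^{\eps}\in G\}\geqslant\PP\{\eps w\in h+V\}^{1/q}-2C_{q,N}\,e^{-r^{2}/(2q\eps^{2})}.
\]
By (\ref{CM}) and the symmetry of $V$,
\[
\PP\{\eps w\in h+V\}=e^{-|h|_{\HH}^{2}/(2\eps^{2})}\,\EE\big[\cosh(\hat{h}/\eps)\,\mathbf{1}_{\{\eps w\in V\}}\big]\geqslant e^{-|h|_{\HH}^{2}/(2\eps^{2})}\,\PP\{\eps w\in V\},
\]
and $\PP\{\eps w\in V\}\to1$ as $\eps\to0$. Since $r>|h|_{\HH}$, the left side of (\ref{lower}) is at least $-|h|_{\HH}^{2}/(2q)$. Taking the supremum over $h$ proves (\ref{lower}).
\end{proof}

\begin{rem}
The bounds (\ref{upper}) and (\ref{lower}) pass to continuous images by taking preimages. As in \cite{BGQ}, projection onto the first level gives Yoshida's LDP for $\{\eps w\}$ for these processes. Lyons' universal limit theorem gives quasi-sure existence and the LDP for solutions of differential equations driven by $T^{\eps}$.
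\end{rem}

\begin{rem}
Long-time memory and independence of the components entered only through Theorem \ref{CQthm}. Theorems \ref{existence} and \ref{LDP} therefore hold for every centered Gaussian measure on $W$ with $\PP(\Ap)=1$. Likewise, the $p$-variation norm may be replaced by a H\"older rough path norm whenever the dyadic liftings converge almost surely in that norm.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BGQ} H. Boedihardjo, X. Geng and Z. Qian, Quasi-sure existence of Gaussian rough paths and large deviation principles for capacities, \emph{Osaka J. Math.} 53 (2016), 941--970; arXiv:1309.0835.

\bibitem{Bogachev} V. I. Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.

\bibitem{BR} V. I. Bogachev and M. R\"ockner, Mehler formula and capacities for infinite dimensional Ornstein--Uhlenbeck processes with general linear drift, \emph{Osaka J. Math.} 32 (1995), 237--274.

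\bibitem{CQ} L. Coutin and Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, \emph{Probab. Theory Related Fields} 122 (2002), 108--140.

\bibitem{FLP} D. Feyel and A. de La Pradelle, Capacit\'es gaussiennes, \emph{Ann. Inst. Fourier} 41 (1991), 49--76.

\bibitem{FV} P. Friz and N. Victoir, Large deviation principle for enhanced Gaussian processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007), 775--785.

\bibitem{GR} F. Gao and J. Ren, Large deviations for stochastic flows and their applications, \emph{Sci. China Ser. A} 44 (2001), 1016--1033.

\bibitem{Inahama} Y. Inahama, Quasi-sure existence of Brownian rough paths and a construction of Brownian pants, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 9 (2006), 513--528.

\bibitem{Ledoux} M. Ledoux, Isoperimetry and Gaussian analysis, in \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1994)}, Lecture Notes in Math. 1648, Springer, 1996, 165--294.

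\bibitem{LQZ} M. Ledoux, Z. Qian and T. Zhang, Large deviations and support theorem for diffusion processes via rough paths, \emph{Stochastic Process. Appl.} 102 (2002), 265--283.

\bibitem{LiQ} J. Li and Z. Qian, Large deviation principle for fractional Brownian motion with respect to capacity, arXiv:1807.06891.

\bibitem{Lyons} T. Lyons, Differential equations driven by rough signals, \emph{Rev. Mat. Iberoamericana} 14 (1998), 215--310.

\bibitem{LQ} T. Lyons and Z. Qian, \emph{System Control and Rough Paths}, Oxford University Press, 2002.

\bibitem{Malliavin} P. Malliavin, \emph{Stochastic Analysis}, Springer, 1997.

\bibitem{MS} A. Millet and M. Sanz-Sol\'e, Large deviations for rough paths of the fractional Brownian motion, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 245--271.

\bibitem{PZ} G. Poly and G. Zheng, Almost sure convergence on chaoses, arXiv:1809.02477.

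\bibitem{Sugita} H. Sugita, Positive generalized Wiener functions and potential theory over abstract Wiener spaces, \emph{Osaka J. Math.} 25 (1988), 665--696.

\bibitem{Yoshida} N. Yoshida, A large deviation principle for $(r,p)$-capacities on the Wiener space, \emph{Probab. Theory Related Fields} 94 (1993), 473--488.

\end{thebibliography}

\end{document}
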